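\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Main Theorem,style=plain,numbered=no]{thm}
\declaretheorem[name=Proposition,style=plain,numberwithin=section]{prop}
\declaretheorem[name=Lemma,style=plain,sibling=prop]{lem}
\declaretheorem[name=Definition,style=definition,sibling=prop]{defn}

\newcommand{\R}{\mathbb R}
\newcommand{\slot}{\,\cdot\,}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}

\title{A short proof that the generic condition is generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larsson proved that the ``generic condition'' of the singularity theorems holds for a residual set of Lorentzian metrics on any manifold of dimension at least three.
We give a short and elementary proof, with the same quantitative bound, which produces an open and dense set.
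It counts dimensions in one finite-dimensional family of metrics and treats vectors of all causal types at once.
\end{abstract}

\maketitle

\section{Introduction}
One hypothesis of the Hawking--Penrose singularity theorem \cite[Chapter 8]{HawkingEllis} is that the tensor \(\dot\gamma^e\dot\gamma^f\dot\gamma_{[a}R_{b]ef[c}\dot\gamma_{d]}\) does not vanish identically along any inextendible causal geodesic \(\gamma\).
It is known as the \emph{generic condition}, because it was expected to fail only for exceptional metrics.

Beem and Harris \cite{BeemHarris} supported this expectation by an analysis in a single tangent space.
The global statement is due to Larsson \cite{Larsson} (see also the thesis \cite{LarssonThesis}), who followed an approach of Rendall \cite{Rendall}.
The proof in \cite{Larsson} first shows that the curvature tensor and its derivatives in a given direction depend submersively on the jet of the metric.
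Using a criterion from \cite{BeemHarris}, it then describes the nongeneric vectors by two submanifolds of a bundle of curvature tensors, one for lightlike vectors and one for all others.
It concludes with a fiber product version of Thom's transversality theorem and the Baire property of the Whitney topology.
The purpose of this note is to prove the theorem without any of these steps.

The following definitions are those of \cite{Larsson}, in slightly different notation.
\begin{defn}
The \emph{Kulkarni--Nomizu product} of symmetric \(2\)-tensors \(h\) and \(S\) is
\[\begin{aligned}
(h \KN S)(x,y,z,w) &= h(x,z)S(y,w) + h(y,w)S(x,z)\\
&\qquad - h(x,w)S(y,z) - h(y,z)S(x,w).
\end{aligned}\]
\end{defn}

\begin{defn}
For a Lorentzian metric \(g\) with \((0,4)\) curvature tensor \(R\), a tangent vector \(X\) and an integer \(m \geq 0\), put
\[
T_m(g,X) = (X^\flat \otimes X^\flat) \KN (\nabla^m_X R)(\slot, X, \slot, X).
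\]
Here \(X^\flat = g(X,\slot)\), and \(\nabla^m_X R\) is \(\nabla^m R\) with \(X\) in all \(m\) derivative slots.
The vector \(X\) is \emph{generic} if \(T_0(g,X) \neq 0\), and \emph{\(r\)-nongeneric} if \(T_m(g,X) = 0\) for \(0 \leq m \leq r\).
\end{defn}
The velocity of a geodesic \(\gamma\) is parallel, so \(T_m(g,\dot\gamma)\) is the \(m\)th covariant derivative of \(T_0(g,\dot\gamma)\) along \(\gamma\).

\begin{defn}
The \emph{timelike}, \emph{lightlike} or \emph{spacelike generic condition} is the requirement that each inextendible geodesic of that type have at least one generic tangent vector.
\end{defn}

\begin{restatable}{thm}{mainthm}
Let \(M\) be a smooth manifold of dimension \(n \geq 3\), and fix an integer
\[
r > \frac{4n-2}{(n-1)(n-2)}.
\]
Let \(G\) be the set of smooth Lorentzian metrics on \(M\) for which no nonzero vector is \((r-1)\)-nongeneric.
For \(r+1 \leq k \leq \infty\), the set \(G\) is open and dense, and hence residual, among all smooth Lorentzian metrics on \(M\) in the Whitney \(C^k\)-topology.

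If \(g \in G\), then no nonzero vector is \(r\)-nongeneric, and the zeros of \(t \mapsto T_0(g,\dot\gamma(t))\) form a discrete set for every nonconstant geodesic \(\gamma\).
Thus \(g\) satisfies the timelike, lightlike and spacelike generic conditions.
\end{restatable}
This contains the theorem of \cite{Larsson}, which provides, for \(k \geq r+2\), a residual and dense set of metrics without nonzero \(r\)-nongeneric vectors.
The replacement of \(r\) by \(r-1\) is already implicit in the proof given there.
Openness is not stated there, but it only takes a compactness argument.

Two observations make the proof short.
First, the hypothesis on \(r\) can be written as
\begin{equation}\label{eq:count}
q := r\,\frac{(n-1)(n-2)}{2} > 2n-1,
\end{equation}
and \(2n-1\) is the dimension of the space of tangent directions.
So there is no need to describe the set of nongeneric vectors.
It is enough to find \(q\) independent equations which they satisfy, and one choice of equations works for every causal type.
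Second, the perturbations of the metric which show that these equations are independent can all be taken from one finite-dimensional space, even when \(M\) is not compact.

The idea of differentiating along geodesics until the equations outnumber the directions is taken from \cite{Larsson}, as is the use of formula \eqref{eq:curvature} below.
A Riemannian relative of Lemma~\ref{lem:perturbation} appears in work of Lytchak and Petrunin \cite[Appendix A]{LytchakPetrunin}, who prescribe the higher Jacobi operators in one direction and then apply Thom's theorem to a semialgebraic set of jets.
The topological devices we use are classical.
Polynomial perturbations underlie the usual proof of Thom's theorem and the ``probes'' of Hunt, Sauer and Yorke \cite{HuntSauerYorke}.
Global families built from an embedding and a small positive function occur in \cite[Chapter 2, \S3]{GuilleminPollack}.
Working with only the easy case of Sard's theorem was advocated by Gromov; see \cite{BernardMandorino}.

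\subsection{Notation}
Manifolds are Hausdorff, second countable and without boundary.
We fix \(M\), \(n\), \(r\) and \(G\) as in the Main Theorem.
By Whitney's theorem \cite[Theorem 6.15]{Lee} every smooth manifold embeds in a Euclidean space, and we regard \(M\) as a submanifold of \(\R^N\).
The tangent vectors of Euclidean length one form a sphere bundle \(UM \to M\), with \(\dim UM = 2n-1\).
Since \(T_m(g,X)\) is homogeneous in \(X\), membership in \(G\) can be tested on vectors \(X \in UM\).
The notation for jets is recalled in Appendix~\ref{app:whitney}.

\section{Perturbing the curvature in one direction}
In local coordinates,
\begin{equation}\label{eq:curvature}
R_{abcd;e_1 \cdots e_m}
=
\tfrac12\, \partial_{e_1} \cdots \partial_{e_m}
\left( g_{ad,bc} + g_{bc,ad} - g_{ac,bd} - g_{bd,ac} \right)
+ \cdots,
\end{equation}
where the omitted terms are smooth functions of the \((m+1)\)-jet of \(g\).
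For \(m = 0\) this is the usual formula for the curvature, and the general case follows by differentiating it.
In particular, \(T_m(g,X)\) is a smooth function of \(X\) and of the \((m+2)\)-jet of \(g\) at the base point of \(X\).

\begin{lem}\label{lem:perturbation}
Let \(g\) be a Lorentzian metric, \(X \in T_pM\) and \(m \geq 0\).
Let \(u\) be a smooth function and \(S\) a smooth symmetric \(2\)-tensor field with
\[
u(p) = 0, \qquad du(X) = 1, \qquad S_p(X,\slot) = 0.
\]
Then \(g_t = g + t u^{m+2} S\), which is Lorentzian near \(p\), satisfies
\[\begin{aligned}
T_i(g_t,X) &= T_i(g,X) \qquad \text{for } i < m,\\
T_m(g_t,X) &= T_m(g,X) - \tfrac12 (m+2)!\, t\, (X^\flat \otimes X^\flat) \KN S_p.
\end{aligned}\]
\end{lem}
\begin{proof}
The \((m+1)\)-jet of \(g_t\) at \(p\) does not depend on \(t\).
Hence neither do \(X^\flat\), the tensors \(T_i(g_t,X)\) with \(i < m\), or the omitted terms of \eqref{eq:curvature} at \(p\).
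The derivatives of order \(m+2\) at \(p\) change by
\[
\partial_{e_1} \cdots \partial_{e_{m+2}} (t u^{m+2} S_{ab})
=
(m+2)!\, t\, u_{,e_1} \cdots u_{,e_{m+2}} S_{ab}.
\]
Insert this in \eqref{eq:curvature} and contract with \(X^b X^d X^{e_1} \cdots X^{e_m}\).
Three of the four terms contain a contraction of \(S\) with \(X\) and vanish.
The remaining one, which comes from \(g_{ac,bd}\), is \(-\tfrac12 (m+2)!\, t\, S_{ac}\).
\end{proof}

\section{Nongenericity in a finite-dimensional family}
Let \(V\) be the space of pullbacks to \(M\) of the symmetric \(2\)-tensor fields on \(\R^N\) whose components are polynomials of degree at most \(r+1\).
It is a finite-dimensional vector space.
Let \(B \subset V\) be the open unit ball of some norm.

We need the easy case of Sard's theorem \cite[Corollary 6.11]{Lee}: the image of a smooth map from a manifold to a manifold of larger dimension has measure zero.

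\begin{prop}\label{prop:family}
Let \(g\) be a Lorentzian metric and \(\phi\) a positive smooth function on \(M\), and suppose that \(g_P = g + \phi P\) is Lorentzian for all \(P \in B\).
Then \(g_P \in G\) for almost every \(P \in B\).
\end{prop}
\begin{proof}
We must show that
\[
Z = \{ (X,P) \in UM \times B \mid T_i(g_P,X) = 0 \text{ for } 0 \leq i < r \}
\]
projects to a set of measure zero in \(B\).

Fix \((X_0,P_0) \in Z\), with \(X_0 \in T_pM\), and let \(\xi = g_{P_0}(X_0,\slot)\).
Since \(\xi \neq 0\), there is a vector \(Y \in T_pM\) with \(\xi(Y) = 1\).
The kernel of \(\xi\) has dimension \(n-1\).
Whether or not it contains \(X_0\), we can therefore choose \(E_1, \ldots, E_{n-2} \in \ker\xi\) such that \(X_0, E_1, \ldots, E_{n-2}\) are linearly independent.
Every symmetric \(2\)-tensor \(S\) at \(p\) then satisfies
\begin{equation}\label{eq:components}
\big((\xi \otimes \xi) \KN S\big)(Y,E_a,Y,E_b) = S(E_a,E_b).
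\end{equation}
Extend \(Y\) and the \(E_a\) in any way to smooth vector fields on \(M\).
With \(q\) as in \eqref{eq:count}, define a smooth map \(F \colon UM \times B \to \R^q\) by
\[
F_{iab}(X,P) = T_i(g_P,X)(Y,E_a,Y,E_b),
\]
where \(0 \leq i < r\) and \(1 \leq a \leq b \leq n-2\).
It vanishes on \(Z\).

We claim that \(F\) is a submersion at \((X_0,P_0)\).
Take affine functions \(u, v^1, \ldots, v^{n-2}\) on \(\R^N\) which vanish at \(p\) and whose differentials are dual to \(X_0, E_1, \ldots, E_{n-2}\).
For \(0 \leq m < r\) and \(1 \leq c \leq d \leq n-2\), the field
\[
Q_{mcd} = u^{m+2} (dv^c \otimes dv^d + dv^d \otimes dv^c)
\]
defines an element of \(V\).
Apply Lemma~\ref{lem:perturbation} to the metric \(g_{P_0}\), the vector \(X_0\) and the field \(S = \phi\,(dv^c \otimes dv^d + dv^d \otimes dv^c)\).
Together with \eqref{eq:components}, it gives
\[
\frac{d}{dt}\Big|_{t=0} F_{iab}(X_0, P_0 + tQ_{mcd})
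=
\begin{cases}
0, & i < m,\\
-\frac{(m+2)!}{2}\, \phi(p)\, (\delta^c_a \delta^d_b + \delta^d_a \delta^c_b), & i = m.
\end{cases}
\]
The last expression is nonzero exactly when \((a,b) = (c,d)\).
With the index triples in lexicographic order, these derivatives thus form a triangular \(q \times q\) matrix with nonzero diagonal entries.
This proves the claim.

By the implicit function theorem, a neighborhood of \((X_0,P_0)\) in \(Z\) is contained in a submanifold of \(UM \times B\) of dimension \(\dim B + (2n-1) - q\).
By \eqref{eq:count}, this is less than \(\dim B\).
Since \(Z\) is second countable, it is covered by countably many such submanifolds, and each of them projects to a set of measure zero in \(B\).
\end{proof}

\section{Openness and density}
For density, it only remains to choose \(\phi\) so that the whole family \(g_P\) stays close to \(g\).
\mainthm*
\begin{proof}
Let \(\mathcal U\) be a neighborhood of a Lorentzian metric \(g\).
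By the definition of the Whitney topologies (see Appendix~\ref{app:whitney}), there are an integer \(l\) and a positive continuous function \(\varepsilon\) on \(M\) such that \(g + h \in \mathcal U\) for every smooth symmetric \(2\)-tensor field \(h\) with \(|j^l h| < \varepsilon\) everywhere.
Let \((\chi_\nu)_{\nu \geq 1}\) be a locally finite smooth partition of unity with compact supports.
As \(V\) is finite-dimensional, \(|j^l(\chi_\nu P)|/\varepsilon\) is bounded on \(M \times B\) for each \(\nu\).
So there are constants \(c_\nu > 0\) with
\[
c_\nu\, |j^l(\chi_\nu P)| \leq 2^{-\nu-1} \varepsilon \qquad \text{for all } P \in B.
\]
The function \(\phi = \sum_\nu c_\nu \chi_\nu\) is smooth and positive, and \(|j^l(\phi P)| \leq \varepsilon/2\) for all \(P \in B\).
All the fields \(g + \phi P\) are therefore Lorentzian metrics in \(\mathcal U\), and almost all of them lie in \(G\) by Proposition~\ref{prop:family}.
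Hence \(G\) is dense.

The equations \(T_0 = \cdots = T_{r-1} = 0\) define a closed subset of the fiber product \(UM \times_M J^{r+1}L\).
This fiber product is a bundle over \(J^{r+1}L\) with compact fibers, so the image of the subset in \(J^{r+1}L\) is closed.
A metric lies in \(G\) exactly when its \((r+1)\)-jet avoids this image.
Hence \(G\) is open in the Whitney \(C^k\)-topology for \(k \geq r+1\).

Finally, let \(g \in G\).
An \(r\)-nongeneric vector is \((r-1)\)-nongeneric, and so it is zero.
Along a nonconstant geodesic \(\gamma\), a parallel frame turns \(T_0(g,\dot\gamma)\) into a smooth vector-valued function whose \(m\)th derivative is \(T_m(g,\dot\gamma)\).
This function vanishes nowhere to infinite order, so its zeros are isolated by Taylor's theorem.
In particular, \(\gamma\) has a generic tangent vector.
\end{proof}

For \(n = 4\) one may take \(r = 3\).
For \(n \geq 7\) one may take \(r = 1\), and then every nonzero vector is generic for every metric in \(G\).
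The proof uses only that the metrics are nondegenerate, so it applies unchanged in any signature.

\appendix
\section{Jets and Whitney topologies}\label{app:whitney}
Let \(L \subset S^2T^*M\) be the open subbundle of Lorentzian inner products.
The \(l\)-jet \(j^l_p h\) of a section \(h\) of \(S^2T^*M\) records its partial derivatives of order at most \(l\) at \(p\).
These jets form a vector bundle over \(M\), on which we fix a continuous fiber norm \(|\cdot|\).
The jets of local sections of \(L\) form an open subset \(J^lL\) of this bundle.

For \(0 \leq k \leq \infty\), the Whitney \(C^k\)-topology on the set of smooth Lorentzian metrics has as a basis the sets
\[
\{ g \mid j^l_p g \in O \text{ for all } p \in M \},
\]
where \(l \leq k\) is finite and \(O \subseteq J^lL\) is open.
If such a set contains \(g\), then it contains all \(g + h\) with \(|j^l h| < \varepsilon\), for some positive continuous function \(\varepsilon\).
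Indeed, over a compact subset of \(M\) the fiberwise balls of a small constant radius around \(j^l g\) lie in \(O\), and a partition of unity combines these radii into a function \(\varepsilon\).

\end{document}
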